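# Near-Optimal Fully-Dynamic Minimum Spanning Forest in Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a minimum spanning forest of a graph excluding a fixed minor can be maintained deterministically in $O(\log n\log\log n)$ amortized time per edge insertion or deletion. No embedding is needed. The bound is within a factor $\log\log n$ of the cell-probe lower bound, and already for planar graphs it improves the $O(\log^2 n)$ bound of Eppstein, Galil, Italiano and Spencer (STOC '93, JCSS '96). The model is the Word-RAM.

## 1 Introduction

Let $G$ be a simple weighted graph on $n$ vertices that changes by insertions and deletions of edges. The fully-dynamic minimum spanning forest (MSF) problem is to report, after each update, the edges that enter or leave the MSF.

Pătraşcu and Demaine [14] proved that this needs $\Omega(\log n)$ amortized time per update with $O(\log n)$-bit words, even on planar graphs. For general graphs, Holm, de Lichtenberg and Thorup [9] obtained $O(\log^4 n)$, which Holm, Rotenberg and Wulff-Nilsen [10] lowered to $O(\log^4 n/\log\log n)$. Eppstein et al. [6] match the lower bound for plane graphs, where every update must respect a given embedding. If the graph is only promised to stay planar, the bound of Eppstein, Galil, Italiano and Spencer [5] is $O(\log n)$ per insertion and $O(\log^2 n)$ per deletion.

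We achieve $O(\log n\log\log n)$ on every proper minor-closed class. We use only one property of such classes. Call a graph *$(\delta,k)$-sparse* if, among any $N$ disjoint connected vertex sets, at most $\delta N+k$ pairs are joined by an edge. For example:

- Planar graphs are $(3,0)$-sparse.
- Graphs with no $K_h$ minor are $(O(h\sqrt{\log h}),0)$-sparse [11, 17].
- Graphs of genus $g$ are $(3,6g)$-sparse.
- Adding $k$ arbitrary edges to a $(\delta,0)$-sparse graph gives a $(\delta,\delta k)$-sparse graph.

Our amortized update time is
$$O\big(\delta\log n\log(\delta\log n)\big)\ \text{ for } k=0,\qquad O\big((\log n+\log^4k)\log\log n\big)\ \text{ for constant }\delta\text{ and }k\ge2.$$

| Graphs (no embedding given) | Earlier bound | This paper |
|---|---|---|
| Planar | $O(\log^2n)$ [5] | $O(\log n\log\log n)$ |
| Fixed excluded minor | $O(\log^4n/\log\log n)$ [10] | $O(\log n\log\log n)$ |
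| Genus $k$, or minor-free plus $k$ edges | $O(\log^4n/\log\log n)$ [10] | $O((\log n+\log^4k)\log\log n)$ |

We do not improve the bound for arbitrary graphs, and we leave open whether the factor $\log\log n$ can be removed.

The integers $\delta\ge1$ and $k\ge 0$ are given. Weights are integers of $O(1)$ words, made distinct by appending the endpoints. The graph starts without edges, and amortized time $t$ means that $u$ updates take $O((n+u)t)$ time, including initialization.

### 1.1 Related Work

The structure of [6] finds replacement edges in the spanning tree of the dual graph. Eppstein [4] extended this to graphs embedded in a surface of genus $g$, with update time $O(\log n+\log^4g)$. Our second bound removes the embedding at the price of a factor $\log\log n$. The structure of [5] uses a separator decomposition instead of a dual.

We use neither duals nor separators, but we borrow several other ideas. Clustering a spanning tree hierarchically and storing the cheapest edge between two clusters is due to Frederickson [8]. Alternating contraction with removal of parallel edges gives the static linear-time algorithms for planar and minor-free graphs [3, 12]. Rebuilding smaller levels more often goes back to Bentley and Saxe [1] and is used in [9, 10]. Meierhans, Probst Gutenberg and Yeh [13] combine it with alternating vertex and edge sparsification to get randomized polylogarithmic worst-case time in general graphs. Searching both sides of a cut in parallel is due to Even and Shiloach [7]. Our sampling of a sorted list resembles fractional cascading [2].

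We also use the following deterministic tools.

- Dynamic trees [15] support link, cut, rerooting, parent, lowest common ancestor (lca) and path maximum in $O(\log n)$ time.
- Thorup's priority queue [18] on $s$ integer keys supports insertion and deletion in $O(\log\log s)$ time and find-min in $O(1)$ time. We also use it to sort.
- A van Emde Boas tree [19] on a universe of size $O(n)$ is initialized in $O(n)$ time and supports updates and predecessor queries in $O(\log\log n)$ time.
- The structure of [9] maintains the MSF of an initially edgeless $N$-vertex graph in $O(\log^4N)$ amortized time per update. We need it only for our second bound.

### 1.2 Idea and paper outline

Section 2 reduces the problem to finding the cheapest non-tree edge across the cut defined by a tree edge.

Section 3 answers such queries with a hierarchy of graphs. Each is obtained from the previous one by contracting subtrees and bundling parallel edges. Between rebuilds, clusters are only divided. A division may create many bundles, but it leaves the graph on the next level unchanged, so new bundles do not accumulate from level to level. Since every level is a minor of $G$, apart from a few parallel edges, sparsity bounds their number by $O(\delta)$ per update and level on average.

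The difficulty is to carry out the divisions. Working from the smaller side loses a second factor $\log n$. We also cannot keep all clusters small, because $G$ may have vertices of large degree, and the usual reduction to degree three destroys sparsity.

Section 4 shows that when both sides of a division are large, a few extra cuts break one side into clusters that consist of a single vertex with small branches. The extra cuts create bundles on lower levels, and these may cause further extra cuts. We prove that this feedback dies out, which turns the second logarithm into $\log\log n$.

## 2 Reduction to cut queries

A *cut structure* stores a connected simple weighted graph with a spanning tree $T$. It supports four operations, which we call *steps*:

- $\mathit{insert}(f)$ and $\mathit{delete}(f)$ add and remove a non-tree edge $f$.
- $\mathit{cheapest}(e)$, for a tree edge $e$, returns the cheapest non-tree edge joining the two components of $T-e$, if there is one.
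- $\mathit{swap}(e,f)$, for a non-tree edge $f$ joining these components, makes $f$ a tree edge and $e$ a non-tree edge.

**Lemma 1.** *Suppose there is a cut structure for $(\delta+1,k)$-sparse graphs on $n+1$ vertices with amortized time $t$ per step. Then the MSF of a $(\delta,k)$-sparse graph on $n$ vertices can be maintained in amortized time $O(t+\log n)$.*

*Proof.* Add a vertex $r$ and join it to every vertex by an edge heavier than all real edges. At most one set in a disjoint family contains $r$, so the new graph is $(\delta+1,k)$-sparse. Let $T$ be its minimum spanning tree. Then $T-r$ is the required MSF. We keep $T$ both in the cut structure and in a dynamic tree rooted at $r$.

To add an edge $f$, call $\mathit{insert}(f)$ and find the heaviest edge $e$ on the tree path between its endpoints. If $e$ is heavier than $f$, call $\mathit{swap}(e,f)$.

A non-tree edge is removed by one call to $\mathit{delete}$. To remove a tree edge $e$, let $f=\mathit{cheapest}(e)$, which exists because of the edges at $r$. Then call $\mathit{swap}(e,f)$ and $\mathit{delete}(e)$. ∎

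From now on, $G$, $n$ and $\delta$ refer to the graph that includes $r$, and the dynamic tree for $T$ is available. We assume $k\le n/2$, since otherwise [9] already gives our second bound.

## 3 A Simple Hierarchy of Clusters and Bundles

Let $L=\lceil\log n\rceil$ and $\tau_i=2^{L-i}$. Let $\ell$ be the largest $i\le L$ with $\tau_i\ge k$. Thus $\ell=L$ if $k=0$, and $\tau_\ell<2k$ otherwise. The hierarchy has levels $0,\dots,\ell$.

The *level $i$ clusters* partition the vertices, and each cluster $C$ induces a subtree $T[C]$ of $T$. Level $0$ clusters are single vertices. For $i\ge1$, a level $i$ cluster is a union of level $i-1$ clusters, its *children*.

An edge is *$i$-external* if its endpoints lie in different level $i$ clusters. The $i$-external edges are partitioned into *level $i$ bundles*, with these properties:

- All edges of a bundle join the same two clusters.
- A tree edge is alone in its bundle, which we call a *link*.
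- For $i\ge1$, a level $i$ bundle is a union of level $i-1$ bundles, its *children*.

So a level $i-1$ bundle has a parent exactly when its edges are $i$-external. The clusters and bundles of level $i$ form a multigraph $H_i$, in which the links form a spanning tree.

Each cluster stores its parent and a list of its incident bundles. Each bundle stores its two clusters, its parent and its cheapest edge. It also stores a queue of its children, keyed by the weights of their cheapest edges.

**Rebuilding.** Divide the sequence of steps into blocks of length $\tau_i$, the *epochs* of level $i$. An epoch of level $0$ is a *phase*. Every level is rebuilt at the start of each of its epochs, lower levels first.

Level $0$ is built directly from $G$. To rebuild level $i\ge1$, partition the spanning tree of $H_{i-1}$ into connected groups of at least four nodes, or into one group if it has fewer than four nodes. This is done bottom-up: detach a subtree as soon as it has at least four remaining nodes, and attach any final remainder to an adjacent group.

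The groups are the new clusters. Each link between two groups gets a parent of its own. The other bundles between groups get one parent per pair of groups, found by radix sort. Apart from building the queues, this takes time linear in the size of $H_{i-1}$.

### 3.1 Handling insertions and deletions

To insert an edge, follow the parent pointers from its endpoints, and create a singleton bundle for it on every level where it is external. We do not merge it with parallel bundles.

To delete an edge, remove its level $0$ bundle and visit the ancestors of that bundle bottom-up. Update their queues and cheapest edges, and remove those that become empty.

### 3.2 Dividing clusters

Let $C$ be a level $i$ cluster, $i\ge1$, and let $D$ be a set of $(i-1)$-external edges of $T[C]$. To *divide $C$ along $D$*, do the following.

1. Replace $C$ by the components of $T[C]-D$, called the *parts*. They inherit the parent of $C$.
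2. Split each level $i$ bundle incident to $C$ according to the parts that its children are incident to. The pieces inherit the parent of the bundle. A bundle whose children all meet the same part is simply attached to that part.
3. Give parents to the level $i-1$ bundles that join different parts: one parent for each link, and one per pair of parts for the other bundles.

The bundles created in item 3 lie inside one level $i+1$ cluster, if $i<\ell$, and need no parent. Hence no cluster or bundle above level $i$ changes as a set of vertices or edges.

The procedure $\mathit{cut}(e,j)$ makes a tree edge $e$ external on all levels up to $j$. For $i=1,\dots,j$, it tests whether the level $i-1$ link of $e$ has a parent. If not, it divides the level $i$ cluster containing $e$ along $\{e\}$.

### 3.3 Supporting queries and swaps

Both remaining operations start with $\mathit{cut}(e,\ell)$. Afterwards, every cluster lies within one component of $T-e$.

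For $\mathit{cheapest}(e)$, the link of $e$ defines a cut in $H_\ell$. We return the cheapest edge in the other bundles crossing this cut. Section 4.4 explains how it is found.

For $\mathit{swap}(e,f)$, both edges are now external on all levels. We delete them and reinsert them with their new roles, as in Section 3.1.

A swap therefore never adds or removes an edge inside a cluster. It follows that, for every level $i$ cluster $C$, the tree $T[C]$ was already a subtree of $T$ when the current epoch of level $i$ began.

**Performance.** Each step calls $\mathit{cut}$ at most once. Section 4 will make *extra cuts*, each of which adds at most one cluster per level. Fix a phase, and let $R$ be the number of extra cuts in it.

**Lemma 2.** *Each epoch of level $i$ can be assigned an* excess *$x\ge0$ such that level $i$ has at most $2\tau_i+x$ clusters throughout the epoch. The excesses of any one level sum to at most $2R$ over the phase.*

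*Proof.* For level $0$, take $x=0$. For $i\ge1$, let $x'$ be the excess of the enclosing epoch of level $i-1$, and let $R'$ be the number of extra cuts in the present epoch. The rebuild leaves at most
$$\max\{1,(2\tau_{i-1}+x')/4\}=\tau_i+x'/4$$
clusters, and the epoch adds at most $\tau_i+R'$. So we may take $x=x'/4+R'$. Each epoch of level $i-1$ encloses two epochs of level $i$. By induction, the excesses of level $i$ sum to at most $2\cdot 2R/4+R=2R$. ∎

An *event* is the creation of a bundle or a change to its edge set. Attaching an intact bundle to a new cluster is not an event.

**Lemma 3.** *In an epoch of level $i$ with excess $x$, there are at most $20\delta\tau_i+4\delta x$ events on level $i$. Hence each level has at most $20\delta(\tau_0+R)$ events in the phase.*

*Proof.* Let $N\le2\tau_i+x$ be the number of clusters at the end of the epoch. At that time there are fewer than $N$ links, and at most $\tau_i$ other bundles that were created by insertions during the epoch. The remaining bundles join distinct pairs of clusters, since this holds after the rebuild and divisions preserve it. Clusters are connected, so there are at most $\delta N+k$ such bundles. As $k\le\tau_i$, the epoch ends with at most $2\delta N+2\tau_i$ bundles.

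The insertions and deletions within one step cause at most four events on level $i$ and remove at most two bundles. Nothing else removes a bundle during the epoch.

Splitting a bundle into $p\ge2$ pieces causes $p\le2(p-1)$ events. So the rebuild and the divisions cause at most twice as many events as they add bundles. They add at most $2\delta N+4\tau_i$ bundles. The total number of events is thus at most $4\delta N+12\tau_i\le20\delta\tau_i+4\delta x$. Lemma 2 gives the bound for the phase. ∎

## 4 Faster Data Structure for Dynamic MSF

Lemma 3 bounds the number of changes to the bundles. A division must also inspect bundles that do not change, and we now control that work. Put
$$K=6000\,\delta L^5,\qquad \lambda=\log(2K).$$
Then $\log\log n\le\lambda=O(\log(\delta\log n))$.

Let $1\le i\le\ell$. A level $i-1$ bundle with cheapest edge $uv$ has two *level $i$ ends*, *located* at $u$ and at $v$. The *load* of a level $i$ cluster is the number of level $i$ ends located in it. Starting from any child of a cluster, we can list its children and ends in time proportional to its load: scan the bundle lists of the children, following the links that stay inside the cluster.

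Each end is marked *fresh* or *settled*. It is *refreshed*, and becomes fresh, when level $i$ is rebuilt and when its bundle has an event. In particular, an end is refreshed when it is created and whenever its location changes.

An epoch of level $i-1$ contains two rebuilds of level $i$. Every level $i-1$ bundle present at such a rebuild was created in that epoch. Therefore, within an epoch of level $i-1$,
$$\#\{\text{refreshes of level } i \text{ ends}\}\ \le\ 6\cdot\#\{\text{events on level } i-1\}. \tag{1}$$

### 4.1 Labels

We will need to sort the ends of a cluster in tree order. A dynamic tree query for every end would be too slow, so we pass positions up through the hierarchy. A *cyclic interval* of an ordered set is an interval or the complement of an interval.

**Lemma 4.** *For each level $i\ge1$, we can maintain an injective labelling $p_i$ of the vertices by integers in $[1,3n]$ such that:*

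1. *Every level $i$ end stores the label $p_i$ of its location.*
2. *For every level $i$ cluster $C$ and every edge $e$ of $T[C]$, both components of $T[C]-e$ are cyclic intervals of $C$ in the order given by $p_i$.*

*The cost is $O(\log\log n)$ per refresh, plus $O(\tau_0L\log\log n)$ per phase.*

*Proof.* Keep an Euler tour of $T$, with one element for each vertex and two for each edge, in a balanced tree with subtree sizes [16]. The two elements of an edge separate the vertices on its two sides. For $0\le i\le\ell$, let $p_i(v)$ be the position of $v$ at the start of the current epoch of level $i$. Property 2 holds because $T[C]$ was a subtree of $T$ at that time.

A swap of $e$ and $f$ cuts the tour at the two elements of $e$ and rotates the two resulting tours. It then joins them with the same two elements, which now represent $f$. So every step permutes the positions by a map that is a translation on each of $O(1)$ intervals. We obtain this map in $O(\log n)$ time.

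If two such maps have $a$ and $b$ intervals, their composition has at most $a+b$ intervals. It can be computed by sorting in $O((a+b)\log\log n)$ time. When an epoch ends, we compute its map from the maps of its two halves. We do this for all epoch lengths $\tau_0,\dots,\tau_L$, at a cost of $O(\tau_0L\log\log n)$ per phase.

We have $p_i=\pi_i\circ p_{i-1}$, where $\pi_i$ is the identity in the first half of an epoch of level $i-1$, and is the map of that first half during the second half. We store the $O(\tau_i)$ breakpoints of $\pi_i$ in a van Emde Boas tree for level $i$. This stays within the same cost per phase, and lets us evaluate $\pi_i$ in $O(\log\log n)$ time.

We tabulate $p_0$ at the start of the phase. To refresh a level $i$ end, we apply $\pi_i$ to the label $p_{i-1}$ of its location. For $i=1$ that label is in the table. For $i>1$ it is stored with the cheapest child of the end's bundle, which has the same cheapest edge. Rebuilds and updates proceed bottom-up, so this stored label is current. ∎

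### 4.2 Flushing clusters

We maintain the following for all clusters on levels $i\ge1$.

> **Invariant:** Each cluster $C$ has a vertex $c$ such that every component of $T[C]-c$ contains at most $K/2$ settled ends.

The vertex $c$ is used only in the analysis.

Suppose $\mathit{cut}$ divides a cluster along one edge. We list the ends of the two parts in parallel until one part, $C_1$, is exhausted. Its load is at most that of the other part, $C_2$. The part $C_2$ keeps the record of the old cluster.

Grouping the ends of $C_1$ by the parents of their bundles tells us which bundles to split and which to reattach. The bundles joining $C_1$ to $C_2$ are also found among these ends. Apart from queue operations and refreshes, the division takes time proportional to the load of $C_1$.

If $C_1$ has load at most $K$, the division is *small*, and nothing more is done. Otherwise it is *large*, and we flush one part before $\mathit{cut}$ moves on to the next level. We flush $C_1$ if it has at most $K/2$ settled ends, and $C_2$ if not.

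To *flush* a level $i$ cluster $C$ of load $X$, do the following.

1. Sort its ends by label. Let $M$ be the set of locations of every $(K/6)$-th end.
2. Let $M^+$ consist of $M$ and the lca of every two cyclically consecutive vertices of $M$. Let $D$ be the set of edges of $T[C]$ that join a vertex of $M^+$ to its parent in $T$.
3. Mark all ends of $C$ as settled.
4. Call $\mathit{cut}(e,i-1)$ for each $e\in D$.
5. Divide $C$ along $D$, scanning all its ends.

Since $T[C]$ is connected, $M^+\subseteq C$. Also
$$|D|\le2|M|\le12X/K. \tag{2}$$

The edges of $D$ are the extra cuts of Section 3. Each adds at most one cluster on each level below $i$, and one on level $i$.

The calls in item 4 may cause further flushes, whose extra cuts are counted separately. These flushes are on levels below $i$. So the recursion terminates, and no other level $i$ cluster is divided during the flush. The invariant is suspended for $C$ until its flush ends.

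**Lemma 5.** *The invariant is maintained. Moreover, a cluster about to be flushed has load $X>K$ and more than $X/2$ fresh ends.*

*Proof.* A rebuild leaves no settled ends on its level. Only a flush settles ends, and a settled end does not move. So it suffices to consider divisions along one edge and flushes.

In a division along one edge, the part containing $c$ satisfies the invariant with the same vertex. The other part lies in one component of $T[C]-c$, so it has at most $K/2$ settled ends in total and satisfies the invariant too. This also shows that, after a large division, the part chosen for flushing has at most $K/2$ settled ends. Both parts have load greater than $K$, so the second claim follows.

Now consider a flush of $C$. For $y\in C$, let $C_y$ be the set of descendants of $y$ in $C$, including $y$. By Lemma 4, $C_y$ is a cyclic interval of $C$.

We first show that $M^+$ is closed under lca. Let $z$ be the lca of $a,b\in M$, and suppose $z\notin M$. Walk from $a$ to $b$ through consecutive vertices of $M$, staying in the cyclic interval $C_z$. The walk starts and ends below different children of $z$. Hence some two consecutive vertices lie below different children of $z$, and so $z\in M^+$. Thus $M^+$ is the set of all lcas of pairs from $M$, and this set is closed under lca.

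Let $Q$ be a component of $T[C]-M^+$, with top vertex $y$. At most one vertex $y'\in M^+$ has its parent in $Q$, because the lca of two such vertices would lie in $Q$. So $Q$ is $C_y$ or $C_y\setminus C_{y'}$. In either case, $Q$ is a union of at most three ordinary intervals of $C$. None of them meets $M$, so each contains fewer than $K/6$ of the ends sorted in item 1. Hence $Q$ contains at most $K/2$ settled ends. Item 4 settles no level $i$ ends, so this is still true in item 5.

Finally, a part of $T[C]-D$ can contain a vertex of $M^+$ only as its top vertex. Removing the top vertex of a part therefore leaves components that each lie inside some $Q$. So the part satisfies the invariant. ∎

### 4.3 Maintaining the queues

An end may take part in many small divisions. To avoid losing a second factor $\lambda$, we need to move a small set of children in constant amortized time per child.

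**Lemma 6.** *The queues can be implemented with the following amortized costs. Find-min takes $O(1)$ time. Building a queue takes $O(\lambda)$ time per element. An insertion, deletion or key change takes $O(\lambda)$ time. Moving $a\le K$ given elements of a queue into a new queue takes $O(a)$ time.*

*Proof.* A queue built on $a\le K$ elements is a balanced tournament tree with $2a$ leaves, half of them empty. A queue built on more elements is the integer priority queue of [18]. An element of a tournament with $s$ leaves holds $\log s\le\lambda$ credits, and an element of an integer queue holds $2\lambda$ credits.

A tournament that becomes full is rebuilt by the same rule. The insertions that filled it pay for this, at $O(\lambda)$ each. All the bounds except the last are now immediate.

Consider moving $a\le K$ elements. The new tournament takes $O(a)$ time to build and needs $\log(2a)\le\lambda$ credits per element. If the old queue is an integer queue, at least $\lambda$ credits per element are released, and these pay for the deletions.

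If the old queue is a tournament with $s$ leaves, we empty $a$ leaves and recompute their ancestors. There are $O(a+a\log(s/a))$ such ancestors. The move releases $a\log(s/a)-a$ credits, so its amortized cost is $O(a)$. ∎

### 4.4 Performance

Each event, and each removal of a bundle, causes $O(1)$ operations on the parent's queue. We charge this $O(\lambda)$ cost to the event, or to the creation of the removed bundle. The next lemma bounds the remaining work of the divisions.

**Lemma 7.** *Suppose level $i$ ends are refreshed $F$ times in an epoch of level $i$. Then the loads of the level $i$ clusters flushed in this epoch sum to at most $2F$. The divisions and flushes on level $i$ scan $O(F\lambda)$ ends and take $O(F\lambda)$ amortized time, not counting recursive calls, refreshes and the cost charged to events.*

*Proof.* By Lemma 5, a flush of load $X$ settles more than $X/2$ fresh ends. This gives the first claim.

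Let $X'$ be the load of the flushed cluster when item 5 is reached. Then $X'-X$ counts ends created during this flush, so the values $X'$ sum to at most $3F$. The flush, together with the large division preceding it, scans $O(X')$ ends. It spends $O(X'\lambda)$ time on sorting and on queues. By (2), its dynamic tree queries take $O(X\log n/K)=O(X)$ time.

For small divisions, let $\varphi(z)=z\log\min\{z,2K\}$, with $\varphi(0)=0$. Let $\Phi$ be the sum of $\varphi$ over the loads of the level $i$ clusters. Each end present at the rebuild or created later adds $O(\lambda)$ to $\Phi$. Neither removing an end nor dividing a cluster increases $\Phi$. A small division with loads $a\le b$ has $a\le K$, so it decreases $\Phi$ by
$$\varphi(a+b)-\varphi(a)-\varphi(b)\ \ge\ a\big(\log\min\{a+b,2K\}-\log a\big)\ \ge\ a.$$
Hence the values $a$ sum to $O(F\lambda)$.

By Lemma 6, such a division costs $O(a)$, apart from building the queues of the new bundles between its two parts. Those queues cost $O(\lambda)$ for each level $i-1$ bundle that previously had no parent. A bundle passes from having no parent to having one at most once in the epoch, so they cost $O(F\lambda)$ in total. ∎

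We can now bound the feedback from the extra cuts.

**Lemma 8.** *A phase has $R\le\tau_0/L^4$ extra cuts. Maintaining the hierarchy takes $O(\delta\tau_0L\lambda)$ time per phase.*

*Proof.* By Lemma 3 and (1), each level has at most $120\delta(\tau_0+R)$ refreshes in the phase. By Lemma 7 and (2),
$$R\ \le\ L\cdot\frac{24}{K}\cdot120\delta(\tau_0+R)\ \le\ \frac{\tau_0+R}{2L^4}.$$
Since $R$ is finite, this gives $R\le\tau_0/L^4$.

So each level has $O(\delta\tau_0)$ events and refreshes. By Lemmas 4, 6 and 7, charging $O(\lambda)$ to each of them pays for all rebuilds, divisions, flushes, labels of ends and queue operations. Each step and each extra cut takes a further $O(L)$ time to walk up the levels. The maps of Lemma 4 take $O(\tau_0L\lambda)$ time. ∎

It remains to answer $\mathit{cheapest}(e)$ in $H_\ell$.

**The case $k=0$.** Here $\ell=L$, and an epoch of level $\ell$ is a single step. We traverse the links of $H_\ell$ to find the two sides of $e$, and then scan all bundles. Every bundle was created by an event in this epoch. So all queries of a phase take $O(\delta\tau_0)$ time.

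**The case $k\ge2$, with $\delta$ constant.** In each epoch of level $\ell$, we keep $H_\ell$ in a new copy of the structure of [9], doubling its number of vertices when necessary. Each bundle is represented by a path of two edges. For a link, both edges have weight $-\infty$. For any other bundle, one has weight $-\infty$ and the other has the weight of the bundle's cheapest edge.

The minimum spanning tree then consists of the edges of weight $-\infty$. To answer $\mathit{cheapest}(e)$, we delete one edge of the link of $e$, read off the replacement, and reinsert the deleted edge.

Let $x$ be the excess of the epoch, let $x'$ be the excess of the enclosing epoch of level $\ell-1$, and put $y=\tau_\ell+x+x'$. By Lemma 3 and (1), level $\ell$ has $O(y)$ events and refreshes in the epoch. The copy therefore has $O(y)$ vertices.

The copy receives $O(1)$ updates for each query, each event, and each bundle attached to a new cluster. Every reattached bundle corresponds to a scanned end. So by Lemma 7 there are $O(y\lambda)$ updates, and they take $O(y\lambda\log^4y)$ time.

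If $x+x'\le\tau_\ell$, this is $O(\tau_\ell\lambda\log^4k)$. Otherwise it is $O((x+x')\lambda L^4)$. By Lemmas 2 and 8, the values $x+x'$ sum to at most $6R\le6\tau_0/L^4$ over the phase. The total cost per phase is therefore $O(\tau_0\lambda\log^4k)$.

A phase has $\tau_0=\Theta(n)$ steps, and an incomplete last phase obeys the same time bound as a complete one. Lemmas 1 and 8 now give our result.

**Theorem 9.** *On the Word-RAM, a minimum spanning forest can be maintained deterministically under edge insertions and deletions in amortized time*

1. *$O(\delta\log n\log(\delta\log n))$, if the graph is $(\delta,0)$-sparse at all times;*
2. *$O((\log n+\log^4k)\log\log n)$, if the graph is $(\delta,k)$-sparse at all times, with $\delta$ constant and $k\ge2$.*

*In particular, the update time is $O(\log n\log\log n)$ for every class of graphs that excludes a fixed minor.*
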